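\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Sym}{\mathbb{R}^{3\times3}_{\mathrm{sym}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{esssup}

\begin{document}

\title[A short proof of non-uniqueness in law]{A short proof of non-uniqueness in law for dissipative martingale solutions to stochastic 3D Euler equations}
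\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofmanov\'a, Zhu and Zhu proved that dissipative martingale solutions to the three dimensional Euler equations with a sufficiently regular additive noise are not unique in law. We give a short, self-contained proof which uses neither convex integration nor stochastic compactness. It applies to every trace class noise and yields a continuum of probabilistically strong solutions, all starting from one explicit shear flow, whose velocities have mutually singular laws on every interval $[0,T]$. As a complement, for regular noise we show that the solutions can be taken analytically weak up to a positive stopping time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Measure-valued solutions to the Euler equations go back to DiPerna and Majda \cite{DM87}. They exist for all data of finite energy and, under an energy inequality, they agree with a classical solution whenever there is one \cite{BDS11}. For rough data the energy inequality does not give uniqueness, even among weak solutions. This was shown through convex integration by De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}. Sz\'ekelyhidi \cite{Sz11} later found an explicit example, the flat vortex sheet.

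It is natural to ask whether a random force restores uniqueness, at least in law. Stochastic versions of dissipative measure-valued solutions were introduced by Breit and Moyo \cite{BM21} and by Hofmanov\'a, Zhu and Zhu \cite{HZZ22}. The central result of the latter work, \cite[Theorem~5.1]{HZZ22}, gives a negative answer. Its proof builds on the stochastic convex integration of \cite{BFH20} and the extension method of \cite{HZZ24}. Oscillatory lemmas, Young integration and a Baire category argument produce solutions up to a stopping time. These are then continued by means of the Jakubowski--Skorokhod theorem, a measurable selection and a reconstruction of the stopping time on the path space. Later works \cite{LLZ25,PT25} obtain H\"older continuous solutions with finer energy properties, through long Nash-type iterations.

The purpose of this paper is to give an elementary proof of \cite[Theorem~5.1]{HZZ22}. We consider on the torus $\T$ the system
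\begin{equation}\label{eq:euler}
\begin{aligned}
\dif u+\dv(u\otimes u)\,\dif t+\nabla p\,\dif t&=G\,\dif B,\\
\dv u&=0,
\end{aligned}
\end{equation}
where $B$ is a cylindrical Wiener process and $G$ is a Hilbert--Schmidt operator. The results are the following.

\begin{enumerate}
\item[(i)] \textbf{Non-uniqueness in law:} From an explicit H\"older continuous initial velocity there starts a continuum of global dissipative martingale solutions without initial energy jump. The laws of their velocities are mutually singular on $[0,T]$ for every $T>0$. The regularity assumptions on $G$ made in \cite{HZZ22} are not needed. See Section~\ref{s:law}.
\item[(ii)] \textbf{Analytically weak solutions:} If $G$ satisfies the first of those two assumptions, the solutions in (i) can be chosen analytically weak up to a positive stopping time. This recovers the byproduct announced in the abstract of \cite{HZZ22}. It plays no role in the proof of (i). See Section~\ref{s:weak}.
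\end{enumerate}

The proof of (i) rests on two observations. First, a dissipative solution may carry a Reynolds stress, as long as the stress is paid for by kinetic energy already lost. Damping the high modes of a lacunary shear flow releases energy of order $t^{1/3}$ and requires a stress of order $t$ only. Every term caused by the noise is $o(t^{1/3})$. So we may add the noise to the damped flow and put all the errors into the stress. This gives a formula for a solution up to a positive stopping time, and the damping rate can be read off from almost every trajectory.

Second, for additive noise and on a fixed probability space, all the conditions defining a dissipative solution are convex. The continuations of a local solution therefore form the intersection of a decreasing sequence of bounded closed convex subsets of a Hilbert space. Each of these sets contains a Galerkin approximation, so the intersection is not empty. The path space enters only at the end, when we take the law.

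Several ingredients have antecedents. The plan of solving up to a stopping time and then extending is that of \cite{HZZ22,HZZ24}. An explicit shear subsolution which loses energy is the basis of \cite{Sz11}, and a single time-modulated shear mode with a small stress is a common first step of convex integration schemes, see \cite{BV19,HZZ24}. Convexity of the set of dissipative solutions is exploited by Lasarzik \cite{La20}. The restarting of subsolutions and the link between energy loss and non-uniqueness also appear in the recent deterministic preprints \cite{Pre1,Pre2}. That weak compactness yields probabilistically strong dissipative solutions is due to Gess and Lasarzik \cite{GL26}, and our Proposition~\ref{p:ext} is a variant of their existence result with a direct proof. The main new point is the use of an energy loss which dominates the noise. No result of these works is used below. The weak--strong uniqueness, the Markov selection and the results on multiplicative noise in \cite{HZZ22} are separate statements, which we do not revisit.

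\section{Notations}

\subsection{Function spaces}

We write $\xi=(\xi_1,\xi_2,\xi_3)$ for points of $\T=\R^3/\mathbb{Z}^3$; any other period is obtained by scaling. The $L^2$-norm is $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ denotes both the $L^2$-product and the pairing of distributions. For a matrix, $|\cdot|$ is the operator norm, and $I$ is the identity. Let $L^2_\sigma$ be the space of divergence-free fields in $L^2(\T;\R^3)$. For $s>0$ let $H^s=W^{s,2}\cap L^2_\sigma$, with dual $H^{-s}$. We fix a real Fourier orthonormal basis $(e_i)_{i\in\N}$ of $L^2_\sigma$ and set $\Pi_nx=\sum_{i\le n}\langle x,e_i\rangle e_i$.

Stresses are regarded as elements of the Hilbert space $V=W^{-2,2}(\T;\Sym)$. The bounded operator $\mathbb{P}\dv:V\to H^{-3}$ is given by $\langle\mathbb{P}\dv R,\varphi\rangle=-\langle R,\nabla\varphi\rangle$, $\varphi\in H^3$. It vanishes on $\rho I$ for every scalar $\rho\in L^1$.

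We write $R\ge0$ if $\langle R,\phi\,\eta\otimes\eta\rangle\ge0$ for all smooth $\phi\ge0$ and $\eta\in\R^3$. Non-negative distributions are measures, so this means that $R$ belongs to the cone $\mathcal{M}^+$ of finite measures with positive semidefinite values. For such $R$ we have $\langle R,I\rangle=\int_{\T}\dif\tr R$ and, by Sobolev embedding,
\begin{equation}\label{eq:mass}
\|R\|_{W^{-k,2}}\lesssim\|R\|_{\mathrm{TV}}\lesssim\langle R,I\rangle,\qquad k>3/2 .
\end{equation}

\subsection{Noise}

Let $U$ be a separable Hilbert space and let $G\in L_2(U,L^2_\sigma)$ be a Hilbert--Schmidt operator. We fix a probability space $(\Omega,\mathcal{F},\mathbf{P})$ carrying a cylindrical Wiener process $B$ on $U$, with its augmented, right continuous filtration $(\mathcal{F}_t)_{t\ge0}$. Put
$$
W=GB,\qquad g=\|G\|^2_{L_2(U,L^2_\sigma)}.
$$
Then $W$ is a continuous martingale in $L^2_\sigma$, and for progressively measurable $u$
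\begin{equation}\label{eq:iso}
\E\|W(t)\|^2=gt,\qquad \E\Big|\int_0^t\langle u,\dif W\rangle\Big|^2\le g\,\E\int_0^t\|u\|^2\,\dif r .
\end{equation}
For processes, ``a.e.'' refers to $\mathbf{P}\otimes\dif t$. The symbol $o(t^{1/3})$ refers to the limit $t\downarrow0$, almost surely. Only in Section~\ref{s:weak} do we use the following hypothesis from \cite{HZZ22}.

\smallskip
(G3) $G\in L_2(U,H^{(3+\sigma)/2})$ for some $\sigma>0$.

\subsection{Path space}

The path space $\Omega_{SM}$ of \cite{HZZ22} consists of the continuous paths $(x,y):[0,\infty)\to H^{-3}\times\mathcal{M}^+$, with the weak topology on $\mathcal{M}^+$, such that $y\in W^{\alpha,q}_{\mathrm{loc}}([0,\infty);W^{-k,2})$. Here $\alpha\in(0,1)$, $q\in(1,\infty)$ and $k>3/2$ are fixed parameters whose values do not matter for us. The space carries the $\sigma$-algebra and the filtration $(\mathcal{B}^0_t)_{t\ge0}$ generated by the canonical process $(x,y)$. We set
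$$
\mathfrak{R}=\partial_ty,\qquad \mathfrak{N}=\mathfrak{R}-x\otimes x,\qquad \|x(t)\|^2=\sum_i\langle x(t),e_i\rangle^2\in[0,\infty].
$$

\section{Class of dissipative solutions}

\subsection{Dissipative martingale solutions}

The following is \cite[Definition~3.3]{HZZ22} for additive noise and initial time $0$. The word ``simplified'' indicates that the energy $z$ starts exactly from $\|x_0\|^2$.

\begin{definition}\label{d:mart}
Let $(x_0,y_0)\in L^2_\sigma\times\mathcal{M}^+$. A \emph{simplified dissipative martingale solution} to \eqref{eq:euler} starting from $(x_0,y_0)$ is a probability measure $P$ on $\Omega_{SM}$ with the following properties.
\begin{enumerate}
\item[(M1)] $P$-a.s., $(x,y)(0)=(x_0,y_0)$ and $\mathfrak{N}\in L^\infty_{\mathrm{loc}}([0,\infty);\mathcal{M}^+)$.
\item[(M2)] For every smooth $\varphi\in L^2_\sigma$,
$$
M^\varphi_t=\langle x(t)-x_0,\varphi\rangle-\int_0^t\langle\mathfrak{R},\nabla\varphi\rangle\,\dif r
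$$
is a continuous square integrable $(\mathcal{B}^0_t)$-martingale with quadratic variation $t\|G^*\varphi\|_U^2$.
\item[(M3)] $M^E_t=\sum_i\int_0^t\langle x,e_i\rangle\,\dif M^{e_i}$ is a continuous $(\mathcal{B}^0_t)$-martingale and, $P$-a.s.,
$$
\langle\mathfrak{R}(t),I\rangle\le z(t):=\|x_0\|^2+2M^E_t+gt\quad\text{for a.e. }t\ge0 .
$$
\end{enumerate}
\end{definition}

\subsection{Dissipative probabilistically strong solutions}

We now write the same conditions on $(\Omega,\mathcal{F},\mathbf{P})$. Fix $x_0\in L^2_\sigma$. By a \emph{pair} we mean a progressively measurable process $(u,R)$ in $L^2_\sigma\times V$ with a.s.\ locally square integrable trajectories. It defines two continuous adapted processes, with values in $H^{-3}$ and $\R$:
$$
X^R(t)=x_0+W(t)-\mathbb{P}\dv\int_0^tR\,\dif r,\qquad
Z^u(t)=\|x_0\|^2+2\int_0^t\langle u,\dif W\rangle+gt .
$$

\begin{definition}\label{d:strong}
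Let $\tau$ be a stopping time. A pair $(u,R)$ is a \emph{dissipative probabilistically strong solution on $[0,\tau)$} if, a.e.\ on $\{t<\tau\}$,
$$
\text{(S1)}\ \ R\ge u\otimes u,\qquad\quad
\text{(S2)}\ \ u=X^R,\qquad\quad
\text{(S3)}\ \ \langle R,I\rangle\le Z^u .
$$
For brevity we call it a \emph{solution on $[0,\tau)$}.
\end{definition}

\begin{lemma}\label{l:apriori}
If a pair satisfies \emph{(S1)} and \emph{(S3)} a.e.\ on $\Omega\times[0,\infty)$, then
$$
\E\big[\|u(t)\|^2+\|R(t)\|_V^2\big]\le C(1+t^2)\quad\text{for a.e. }t,
$$
where $C$ depends only on $\|x_0\|$ and $g$.
\end{lemma}

\begin{proof}
We have $\|u\|^2\le\langle R,I\rangle\le Z^u$ a.e., so the continuous process $Z^u$ is non-negative. Localization and Fatou's lemma give $\E Z^u(t)\le\|x_0\|^2+gt$, which bounds $\E\|u(t)\|^2$. Then \eqref{eq:iso} gives $\E[Z^u(t)^2]\lesssim1+t^2$, and $\|R\|_V\lesssim Z^u$ a.e.\ by \eqref{eq:mass}.
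\end{proof}

\begin{lemma}\label{l:law}
Let $(u,R)$ be a solution on $[0,\infty)$ and let $y_0\in\mathcal{M}^+$. Then the law of $(X,Y)=(X^R,\,y_0+\int_0^\cdot R\,\dif r)$ is a simplified dissipative martingale solution starting from $(x_0,y_0)$.
\end{lemma}

\begin{proof}
Both $R$ and $R-u\otimes u$ lie a.e.\ in $\mathcal{M}^+$, with total trace at most $Z^u$. By \eqref{eq:mass}, $Y$ is therefore $\mathcal{M}^+$-valued and locally Lipschitz, in total variation and in $W^{-k,2}$. Thus $(X,Y)\in\Omega_{SM}$ a.s., and (M1) holds because $X=u$ a.e.

Evaluated at $(X,Y)$, the process $M^\varphi$ equals $\langle W,\varphi\rangle$. Hence $M^\varphi_t$ and $(M^\varphi_t)^2-t\|G^*\varphi\|_U^2$ are $(\mathcal{F}_t)$-martingales. They are adapted to the smaller filtration generated by $(X,Y)$, so they are martingales for it too. This is (M2).

The integrals in (M3) have continuous integrands, so they are limits in probability of Riemann sums. Consequently $(x,y)$ and the $n$-th partial sum of $M^E$ have the same joint law as $(X,Y)$ and $\int_0^\cdot\langle\Pi_nu,\dif W\rangle$. By Lemma~\ref{l:apriori}, \eqref{eq:iso} and Doob's inequality, these martingales converge in mean square, locally uniformly in time. So $M^E$ is a continuous martingale and $(x,y,z)$ has the law of $(X,Y,Z^u)$. Now (M3) follows from (S3).
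\end{proof}

\section{Non-uniqueness in law}\label{s:law}

From now on the initial velocity is the Weierstrass shear flow
\begin{equation}\label{eq:x0}
x_0(\xi)=\Big(\sum_{j\ge0}2^{-j}\sin(2\pi\lambda_j\xi_2),\,0,\,0\Big),\qquad\lambda_j=2^{12j}.
\end{equation}
The following theorem contains \cite[Theorem~5.1]{HZZ22}.

\begin{theorem}\label{t:main}
Let $G\in L_2(U,L^2_\sigma)$ and $y_0\in\mathcal{M}^+$. There are simplified dissipative martingale solutions $P_\theta$, $\theta>0$, to \eqref{eq:euler} starting from $(x_0,y_0)$ such that, for every $T>0$, the laws of $x|_{[0,T]}$ under the measures $P_\theta$ are pairwise singular. In particular, uniqueness in law fails on $[0,\infty)$ and on every interval $[0,T]$.
\end{theorem}

We write down solutions up to a stopping time in Section~\ref{s:local}, extend them in Section~\ref{s:ext}, and distinguish their laws in Section~\ref{s:appl}.

\subsection{Construction by damping a shear flow}\label{s:local}

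For $\theta\ge0$ define
$$
f_\theta=\sum_{j\ge0}2^{-j}e^{-\theta\lambda_jt^2}\sin(2\pi\lambda_j\xi_2),\qquad
h_\theta=-\frac{\theta t}{\pi}\sum_{j\ge0}2^{-j}e^{-\theta\lambda_jt^2}\cos(2\pi\lambda_j\xi_2),
$$
$$
w_\theta=(f_\theta,0,0),\qquad
S_\theta=\begin{pmatrix}0&h_\theta&0\\h_\theta&0&0\\0&0&0\end{pmatrix}.
$$
These fields are continuous in $(t,\xi)$, with $\dv w_\theta=0$, $|w_\theta|\le2$ and $|S_\theta|\le\theta t$. Moreover, $w_\theta(0)=x_0$ for all $\theta$, and $w_0(t)=x_0$ for all $t$.

\begin{lemma}\label{l:shear}
In the sense of distributions,
\begin{equation}\label{eq:shear}
w_\theta(t)=x_0-\dv\int_0^t(w_\theta\otimes w_\theta+S_\theta)\,\dif r .
\end{equation}
For $0\le\theta<\theta'$ there is $c=c(\theta,\theta')>0$ such that
\begin{equation}\label{eq:gap}
\|w_\theta(t)\|^2-\|w_{\theta'}(t)\|^2\ge c\,t^{1/3},\qquad t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Nothing depends on $\xi_1$, so $\dv(w_\theta\otimes w_\theta+S_\theta)=(\partial_2h_\theta,0,0)$. The identity $\partial_tf_\theta+\partial_2h_\theta=0$ holds term by term, and both series converge locally uniformly. This proves \eqref{eq:shear}.

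By Parseval's identity, the left hand side of \eqref{eq:gap} equals
$$
\frac12\sum_{j\ge0}4^{-j}\big(e^{-2\theta\lambda_jt^2}-e^{-2\theta'\lambda_jt^2}\big),
$$
a sum of non-negative terms. Given $t\in(0,1]$, keep only the term with $2^{-6}<2^{6j}t\le1$. For this $j$ we have $4^{-j}\ge t^{1/3}$ and $\lambda_jt^2\in[2^{-12},1]$. So we may take $c=\frac12\min_{s\in[2^{-12},1]}(e^{-2\theta s}-e^{-2\theta's})$.
\end{proof}

\begin{proposition}\label{p:local}
For every $\theta>0$ there are a stopping time $\tau$ with $0<\tau\le1$ a.s.\ and a solution $(u,R)$ on $[0,\tau)$ with $u=w_\theta+W$.
\end{proposition}

\begin{proof}
We drop the index $\theta$ and set
\begin{equation}\label{eq:local}
u=w+W,\qquad A=u\otimes u-w\otimes w-S,\qquad R=w\otimes w+S+|A|\,I .
\end{equation}
The process $(u,R)$ is adapted and continuous in $L^2_\sigma\times L^1$. Condition (S1) holds because $R-u\otimes u=|A|I-A\ge0$. Condition (S2) follows from \eqref{eq:shear} and $\mathbb{P}\dv(|A|I)=0$.

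For (S3), observe that $\E\|u(t)\|^2$ is bounded on $[0,1]$. By \eqref{eq:iso} and Lemma~\ref{l:small}, both $\|W(t)\|$ and $\int_0^t\langle u,\dif W\rangle$ are $o(t^{1/3})$. Since $\|A(t)\|_{L^1}\le4\|W(t)\|+\|W(t)\|^2+\theta t$, we obtain
\begin{equation}\label{eq:asym}
\langle R(t),I\rangle=\|w(t)\|^2+o(t^{1/3}),\qquad Z^u(t)=\|x_0\|^2+o(t^{1/3}).
\end{equation}
On the other hand, $\|x_0\|^2-\|w(t)\|^2\ge c(0,\theta)\,t^{1/3}$ by \eqref{eq:gap}. Hence the stopping time
$$
\tau=1\wedge\inf\{t\ge0:\ \langle R(t),I\rangle>Z^u(t)\}
$$
is a.s.\ positive, and (S3) holds before it.
\end{proof}

\subsection{Extension of solutions}\label{s:ext}

The next result does not use the form of $x_0$. For $\tau=0$ it gives existence for every initial velocity in $L^2_\sigma$, cf.\ \cite{GL26}.

\begin{proposition}\label{p:ext}
Let $\tau$ be a bounded stopping time and let $(\bar u,\bar R)$ be a solution on $[0,\tau)$. Then there is a solution on $[0,\infty)$ which equals $(\bar u,\bar R)$ a.e.\ on $\{t<\tau\}$.
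\end{proposition}

\begin{proof}
Let $\mathcal{H}$ be the Hilbert space of pairs, identified when equal a.e., for which
$$
\E\int_0^\infty e^{-t}\big(\|u\|^2+\|R\|_V^2\big)\,\dif t<\infty .
$$
Let $\mathcal{K}_n$ be the set of pairs which equal $(\bar u,\bar R)$ a.e.\ on $\{t<\tau\}$ and satisfy (S1), (S3) and $\Pi_nu=\Pi_nX^R$ a.e.\ on $\Omega\times[0,\infty)$. These sets decrease with $n$, and any element of their intersection is a solution as required. By Lemma~\ref{l:apriori} they are bounded subsets of $\mathcal{H}$. Bounded closed convex subsets of a Hilbert space are weakly compact. It therefore suffices to show that each $\mathcal{K}_n$ is closed, convex and non-empty.

\emph{Step 1: $\mathcal{K}_n$ is closed and convex.} Condition (S1) says that
$$
\int_{\T}\phi\,(u\cdot\eta)^2\,\dif\xi\le\langle R,\phi\,\eta\otimes\eta\rangle\quad\text{for all smooth }\phi\ge0\text{ and }\eta\in\R^3 ,
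$$
which defines a closed convex subset of $L^2_\sigma\times V$. The maps $(u,R)\mapsto\Pi_nX^R$ and $(u,R)\mapsto Z^u$ are affine. They are continuous from $\mathcal{H}$ to $L^2(\Omega\times(0,T))$ for every $T$, the second one by \eqref{eq:iso}. Thus all the conditions are preserved by convex combinations. Passing to a.e.\ convergent subsequences, we see that they are also preserved by limits in $\mathcal{H}$.

\emph{Step 2: $\mathcal{K}_n$ is non-empty.} Put $b(v)=\Pi_n\mathbb{P}\dv(v\otimes v)$ for $v\in\Pi_nL^2_\sigma$, and consider the Galerkin system started at time $\tau$:
$$
v(t)=\zeta(t)-\int_{t\wedge\tau}^tb(v)\,\dif r,\qquad
\zeta(t)=\Pi_n\big[X^{\bar R}(t\wedge\tau)+W(t)-W(t\wedge\tau)\big].
$$
This is an ordinary differential equation with a locally Lipschitz drift and a continuous adapted input. Since $\langle b(v),v\rangle=0$, for $t>\tau$ we have
$$
\frac{\dif}{\dif t}\|v-\zeta\|^2=2\langle b(v),\zeta\rangle\le C_n\|\zeta\|\,\|v\|^2 .
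$$
By Gronwall's lemma there is a global continuous adapted solution $v$.

Let $(u,R)=(\bar u,\bar R)$ for $t<\tau$ and $(u,R)=(v,v\otimes v)$ for $t\ge\tau$. Then (S1) holds and $\Pi_nu=v=\Pi_nX^R$ a.e. It remains to check (S3) after $\tau$. The inequality $\|v\|^2\le Z^u$ holds at $t=0$. It also holds a.e.\ on $\{t<\tau\}$, where $\|v\|^2\le\|\bar u\|^2\le Z^{\bar u}=Z^u$. By continuity it holds at $\tau$. It\^o's formula now gives, for $t\ge\tau$,
$$
\langle R(t),I\rangle=\|v(t)\|^2=\|v(\tau)\|^2+2\int_\tau^t\langle v,\dif W\rangle+(t-\tau)\|\Pi_nG\|^2_{L_2(U,L^2_\sigma)}\le Z^u(t).
$$
Hence $(u,R)\in\mathcal{K}_n$.
\end{proof}

\subsection{Application to the damped shear flows}\label{s:appl}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $\theta>0$, extend the solution of Proposition~\ref{p:local} by Proposition~\ref{p:ext}, and let $P_\theta$ be the law given by Lemma~\ref{l:law}. Consider the events
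$$
\Gamma_\theta=\Big\{\lim_{m\to\infty}m^{4/3}\int_0^{1/m}\big|\,\|x(t)\|^2-\|w_\theta(t)\|^2\big|\,\dif t=0\Big\}\subset\Omega_{SM}.
$$
They belong to $\sigma(x(t),\,t\le T)$ for every $T>0$, and they are pairwise disjoint by \eqref{eq:gap}. The velocity of the solution with parameter $\theta$ equals $w_\theta+W$ up to an a.s.\ positive time, and $\|W(t)\|=o(t^{1/3})$. Therefore $P_\theta(\Gamma_\theta)=1$, which proves the theorem.
\end{proof}

\begin{remark}
In \cite[Section~6.3]{HZZ22}, non-uniqueness of strong Markov solutions is deduced from non-uniqueness in law and from a Markov selection valid for every $G\in L_2(U,L^2_\sigma)$. Theorem~\ref{t:main} can be used in that deduction, which then needs no further regularity of $G$.
\end{remark}

\section{Analytically weak solutions}\label{s:weak}

The solutions constructed above carry a Reynolds stress from the start, whereas those of \cite{HZZ22} have none before a stopping time. Non-uniqueness in law does not require this property, but it can be added by a short convex integration argument.

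\begin{theorem}\label{t:weak}
Suppose that \emph{(G3)} holds. Then each $P_\theta$ in Theorem~\ref{t:main} can be taken to be the law, in the sense of Lemma~\ref{l:law}, of a solution $(u,R)$ on $[0,\infty)$ with $R=u\otimes u$ a.e.\ before an a.s.\ positive stopping time. Up to that time, $u$ is a probabilistically strong and analytically weak solution to \eqref{eq:euler} satisfying the energy inequality $\|u\|^2\le Z^u$.
\end{theorem}

We use localized plane waves as in \cite{DS09} and almost orthogonal increments in $L^2$ as in \cite{Sz12}. Compact ranges and coefficients frozen at the earliest time of each cube are devices of \cite{BFH20}. In contrast to \cite{HZZ22}, the energy stays fixed during the iteration, because the gap \eqref{eq:gap} absorbs any change of the stochastic integral.

Let $D=[0,1]\times\T$. Under (G3), the paths of $W$ are locally $\frac13$-H\"older in $H^{(3+\sigma)/2}$. Their $\frac14$-H\"older seminorm on $[0,t]$ is therefore continuous in $t$ and starts from $0$. Let $\mathfrak{t}>0$ be the minimum of $1$ and the first time this seminorm reaches $1$. By Sobolev embedding and the Arzel\`a--Ascoli theorem, $W(\cdot\wedge\mathfrak{t})$ ranges in a deterministic compact subset of $C(D;\R^3)$.

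We call an adapted random field $(u,R)$ on $D$ a \emph{strict subsolution} if, almost surely,
\begin{enumerate}
\item[(a)] it lies in a deterministic compact subset of $C(D;\R^3\times\Sym)$;
\item[(b)] $\dv u=0$ and $u(t)=x_0+W(t\wedge\mathfrak{t})-\mathbb{P}\dv\int_0^tR\,\dif r$ for $t\in[0,1]$;
\item[(c)] $N:=R-u\otimes u\ge\delta tI$ on $D$ for a deterministic $\delta>0$.
\end{enumerate}
Its \emph{defect} is $d=\E\int_D\tr N>0$.

\begin{lemma}\label{l:osc}
For every strict subsolution $(u,R)$ with defect $d$ there is a strict subsolution $(u',R')$ with defect $d'$ such that
$$
\langle R'(t),I\rangle=\langle R(t),I\rangle\ \text{ for all }t,\qquad d'\le\tfrac{24}{25}\,d,\qquad \E\int_D|u'-u|^2\le2d .
$$
\end{lemma}

\begin{proof}
We choose parameters $\varepsilon\in(0,1)$, $m\in\N$ and $\mu\ge1$, in this order. Divide $D$ into cubes of side $1/m$ and keep those contained in $\{t\ge\varepsilon\}$. For such a cube $Q$, let $a$ and $N_Q$ be the values of $u$ and $N$ at a fixed vertex with the earliest time. Let $\nu\ge\frac13\tr N_Q$ be the largest eigenvalue of $N_Q$. Choose a corresponding unit eigenvector $\eta$ and a unit vector $\kappa\perp\eta$ as Borel functions of $N_Q$. Fix a smooth cut-off $0\le\chi\le1$ supported in the interior of $Q$ with $\int\chi^2\ge|Q|/2$. On $Q$ set
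$$
\psi=\mu\,\kappa\cdot(\xi-ta),\qquad \Phi=\mu^{-3}\sqrt{\nu/2}\,\curl\big(\chi\sin\psi\;\kappa\times\eta\big),
$$
$$
v=\Delta\Phi,\qquad H=a\otimes v+v\otimes a-(\partial_t+a\cdot\nabla)(\nabla\Phi+\nabla\Phi^{T}).
$$
Outside these cubes set $(v,H)=0$, and let $(u',R')=(u+v,R+H)$.

The field $(v,H)$ is adapted and bounded in $C^1(D)$ uniformly in $\omega$, so (a) is preserved. From $\dv\Phi=0$ we get $\dv v=0$, $\partial_tv+\dv H=0$ and $\tr H=2a\cdot\Delta\Phi$. Hence (b) is preserved and $\langle H(t),I\rangle=0$.

Since $\kappa\times(\kappa\times\eta)=-\eta$ and $(\partial_t+a\cdot\nabla)\psi=0$, we have on $Q$
$$
v=\sqrt{\nu/2}\,\chi\cos\psi\;\eta+O(\mu^{-1}),\qquad H=a\otimes v+v\otimes a+O(\mu^{-1}),
$$
with deterministic constants depending on $m$. As $\nu\,\eta\otimes\eta\le N_Q$, it follows that
\begin{align*}
R'-u'\otimes u'&=N-v\otimes v+(a-u)\otimes v+v\otimes(a-u)+O(\mu^{-1})\\
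&\ge\tfrac12N_Q-(\gamma_m+C_m\mu^{-1})I .
\end{align*}
Here $\gamma_m$ accounts for the oscillation of $u$ and $N$ on a cube. By (a) it is deterministic and tends to $0$ as $m\to\infty$. Take $\varepsilon$ small and then $m$ large, so that
$$
\E\sum_Q|Q|\tr N_Q>\tfrac{24}{25}\,d,\qquad\gamma_m\le\delta\varepsilon/8 .
$$
Because $N_Q\ge\delta\varepsilon I$, condition (c) holds for $(u',R')$ with the constant $\delta\varepsilon/4$ once $\mu$ is large.

Finally, let $\mu\to\infty$. The Riemann--Lebesgue lemma and dominated convergence give
$$
\E\int_Du\cdot v\to0,\qquad
\E\int_D|v|^2\to\E\sum_Q\frac\nu4\int_Q\chi^2\ge\frac1{24}\,\E\sum_Q|Q|\tr N_Q>\frac d{25}.
$$
Since $0\le d'=d-2\E\int_Du\cdot v-\E\int_D|v|^2$, both remaining bounds hold for large $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
Define $(u_0,R_0)$ by \eqref{eq:local}, with $W(\cdot\wedge\mathfrak{t})$ in place of $W$ and $|A|+t$ in place of $|A|$. This is a strict subsolution. Its energy $\mathcal{E}(t)=\langle R_0(t),I\rangle$ is bounded, continuous and adapted, and $\mathcal{E}(t)=\|w_\theta(t)\|^2+o(t^{1/3})$ as in \eqref{eq:asym}.

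Iterating Lemma~\ref{l:osc} gives strict subsolutions $(u_n,R_n)$ with energy $\mathcal{E}$ and geometrically decreasing defects. Thus $u_n$ converges in $L^2(\Omega\times D)$ to a progressively measurable, divergence-free $u$. Moreover, $R_n-u_n\otimes u_n\to0$ in $L^1(\Omega\times D)$, so $R_n\to u\otimes u$ in that space. Set $u=0$ for $t>1$. In the limit, $\|u\|^2=\mathcal{E}$ a.e.\ on $\{t\le1\}$ and $u=X^{u\otimes u}$ a.e.\ on $\{t<\mathfrak{t}\}$.

Since $\mathcal{E}$ is bounded, \eqref{eq:iso} and Lemma~\ref{l:small} give $Z^u(t)=\|x_0\|^2+o(t^{1/3})$. By \eqref{eq:gap}, the stopping time
$$
\tau=\mathfrak{t}\wedge\inf\{t\in[0,1]:\ \mathcal{E}(t)>Z^u(t)\}
$$
is a.s.\ positive, and $(u,u\otimes u)$ is a solution on $[0,\tau)$. Extend it by Proposition~\ref{p:ext} and take its law as in Lemma~\ref{l:law}. By the asymptotics of $\mathcal{E}$, this law is concentrated on $\Gamma_\theta$.
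\end{proof}

\begin{remark}
We do not recover the finer properties in \cite[Theorem~5.7]{HZZ22}, namely an energy identity with prescribed defect up to an arbitrarily large stopping time. There the identity serves to distinguish the laws, which is done here by the events $\Gamma_\theta$.
\end{remark}

\appendix

\section{Martingales at small times}

We include the proof of a standard estimate used in Sections~\ref{s:law} and~\ref{s:weak}.

\begin{lemma}\label{l:small}
Let $M$ be a continuous martingale in a separable Hilbert space with $\E\|M(t)\|^2\le Ct$ for $t\in[0,1]$. Then $\|M(t)\|=o(t^{1/3})$ almost surely.
\end{lemma}

\begin{proof}
Let $Y_m=2^{m/3}\sup_{t\le2^{-m}}\|M(t)\|$. Doob's inequality gives $\E Y_m^2\le4C\,2^{-m/3}$. Hence $\sum_mY_m^2<\infty$ and $Y_m\to0$ almost surely. For $2^{-m-1}<t\le2^{-m}$ we have $t^{-1/3}\|M(t)\|\le2^{1/3}Y_m$.
\end{proof}

\end{document}
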